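# The principal eigenvalue of a nonlocal dispersal operator is concave in the squared frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Li, Lou and Yang proved that the generalised principal eigenvalues of a time-periodic nonlocal dispersal operator coincide and are non-decreasing in the frequency τ. We prove an exact minimum principle for symmetric dispersal with arbitrary measurable time dependence. It shows that the eigenvalue is non-decreasing and *concave in τ²*. We show that there is no other constraint: every function with these two properties is a limit of eigenvalue curves. We also prove that the generalised principal eigenvalues coincide for almost periodic coefficients. Together with a counterexample, this settles a question of Onyido and Shen.

## 1. Known results

We study

$$L=-\tau\partial_t+A(t),\qquad A(t)u=\mathcal Ku+b(\cdot,t)u,\qquad \mathcal Ku(x)=\int_XK(x,y,t)u(y)\,dy .$$

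Su, Li, Lou and Yang [1] consider the case

$$X=\bar\Omega,\qquad K=\mu\sigma^{-m}J_\sigma(x-y),\qquad b=a(x,t)-\mu\sigma^{-m}h^\sigma(x).\tag{1}$$

Here Ω ⊂ ℝᴺ is a bounded domain and $J_\sigma=\sigma^{-N}J(\cdot/\sigma)$. The kernel $J$ is an even continuous probability density supported in the unit ball, with $J(0)>0$. The functions $h^\sigma$ and $a$ are continuous, and $a$ is 1-periodic in $t$. Using positive periodic test functions, they define

$$\lambda_p=\sup\{\lambda:\exists\varphi,\ (L+\lambda)\varphi\le0\},\qquad \lambda_p'=\inf\{\lambda:\exists\varphi,\ (L+\lambda)\varphi\ge0\},$$

and $\lambda_1=\inf\operatorname{Re}\operatorname{spec}(-L)$. Their Theorem 1.1 states that $\lambda_p=\lambda_p'=\lambda_1$. Their Theorem 1.2 states that this number is non-decreasing in τ, and gives a strictness criterion and the limits as τ → 0 and τ → ∞.

The best related results that I know are the following.

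- **Periodic systems.** Wu, Li, Sun and Vo [2] extend both theorems to periodic cooperative systems with time-dependent kernels. Their monotonicity theorem assumes symmetry. It allows the dispersal rate μ to vary with τ, provided that μ and τ/μ are non-decreasing.
- **Almost periodic coefficients.** Onyido and Shen [3] work on bounded domains and on ℝᴺ. They show that $-\lambda_p$ is the top Lyapunov exponent and that $\lambda_p\le\lambda_p'$. They prove equality for uniform limits of periodic coefficients, and ask whether it always holds [3, §1.3, item 5]. In their notation, $\lambda_p=-\lambda'_{PE}$ and $\lambda'_p=-\lambda_{PE}$.
- **Local diffusion.** Periodic monotonicity is due to Liu, Lou, Peng and Zhou [4]. Level sets in the frequency–diffusion plane are studied in [5], and non-periodic frequency dependence in [6].
- **Patch models.** Periodic monotonicity is proved in [7]. For Markov environments, Monmarché, Schreiber and Strickler [8] obtain expansions as τ → 0 and τ → ∞. These suggest monotonicity for symmetric dispersal. They also show that it can fail without symmetry.

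## 2. New results

Let $(X,dx)$ be a σ-finite measure space of positive measure. Let $K\ge0$ and $b$ be measurable, with $b$ bounded and with $\int K\,dy\le\kappa$ and $\int K\,dx\le\kappa$. Let $U(t,s)$ be the evolution operator of $\tau u_t=A(t)u$. Define

$$\ell_T(\tau)=-\frac\tau T\log\|U(T,0)\|_{L^2\to L^2},\qquad \lambda(\tau)=\liminf_{T\to\infty}\ell_T(\tau).$$

Thus $-\lambda(\tau)$ is the top Lyapunov exponent of $u'=A(\tau t)u$. Theorem B shows that $\lambda=\lambda_p$ in the setting (1).

For $k>0$ put

$$H(k,j)=\sup_{r\in\mathbb R}\,(jr-k\cosh r)=j\operatorname{arsinh}(j/k)-\sqrt{j^2+k^2},$$

and put $H(0,0)=0$. A **path** on $[0,T]$ is a pair of measurable functions $\rho(x,t)$, $j(x,y,t)$ such that, for some set $E$ of finite measure and some constant $C$:

- $\rho(\cdot,t)$ is a probability density vanishing off $E$, and $C^{-1}\le\rho\le C$ on $E$;
- $j(x,y,t)=-j(y,x,t)$ and $|j|\le CK\mathbf 1_{E\times E}$;
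- $\rho$ is Lipschitz in $t$, and $\rho_t(x,t)=2\int j(x,y,t)\,dy$ for a.e. $t$.

Its **action** is

$$\mathcal A(\rho,j)=\frac1T\int_0^T\Big[\iint H\big(K\sqrt{\rho(x)\rho(y)},\,\tau j\big)\,dx\,dy-\int b\rho\,dx\Big]dt .$$

For $j=0$ and $\rho=\psi^2$, this is the time average of the Rayleigh quotient $-\langle A(t)\psi,\psi\rangle$.

**Theorem A (minimum principle and concavity).** *Let $K$ be symmetric in $x,y$.*

1. *For every $T>0$, $\ell_T(\tau)$ is the infimum of $\mathcal A$ over all paths on $[0,T]$.*
2. *Both $\ell_T$ and $\lambda$ are non-decreasing concave functions of $\tau^2$.*
3. *Write $K=\mu K_0$ and $b=a-\mu h$ with $h$ bounded, and put $\xi=\tau^2/\mu$. Then $\ell_T$ and $\lambda$ are jointly concave in $(\mu,\xi,a)$ and non-decreasing in ξ. If $h\ge\int K_0\,dy$, as for Dirichlet and Neumann dispersal, they are also non-decreasing in μ at fixed ξ.*

No periodicity, continuity or compactness is assumed, and no eigenfunction is needed. Part 3 shows that the set $\{\lambda\ge0\}$ is convex in the coordinates $(\mu,\tau^2/\mu,a)$. For scalar equations it also weakens the condition "τ/μ non-decreasing" of [2] to "τ²/μ non-decreasing".

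For the next theorem let $K=W(x-y)$, where $W\ge0$ is continuous and $W(0)>0$. We do not assume that $W$ is even. There are two settings.

- **(AP1)** $X=\bar\Omega$ with Ω a bounded domain, and integrals are taken over Ω. The space $\mathcal Y$ consists of the bounded uniformly continuous functions that are almost periodic in $t$, uniformly in $x$.
- **(AP2)** $X=\mathbb R^N$ and $\int W(z)e^{\eta|z|}dz<\infty$ for some $\eta>0$. The space $\mathcal Y$ consists of the Bohr almost periodic functions of $(x,t)$.

In both settings $b\in\mathcal Y$, and $L$ acts on $\mathcal Y$ with domain $D(L)=\{\varphi\in\mathcal Y:\varphi_t\in\mathcal Y\}$. Test functions for $\lambda_p$ and $\lambda_p'$ are bounded, uniformly continuous and locally absolutely continuous in $t$, with $\inf\varphi>0$. For $\lambda_p'$ one may instead require, as in [3], only that $\varphi\ge0$ and $\inf_t\varphi(x_0,t)>0$ for some $x_0$. The results hold for either convention.

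**Theorem B (equality of the eigenvalues).**

1. *Assume (AP1) or (AP2). For every $\varepsilon>0$ there is $\varphi\in D(L)$ with $\inf\varphi>0$ and $|L\varphi+\lambda\varphi|\le\varepsilon\varphi$. It is 1-periodic in $t$ if $b$ is. Moreover,*
$$\lambda_p=\lambda_p'=\lambda_1=\lambda .$$
2. *On ℝᴺ, almost periodicity in $t$ alone is not sufficient. There is an operator satisfying the hypotheses of [3] with $\lambda_p<\lambda_p'$.*
3. *In the setting (1), whether or not an eigenfunction exists,*
$$\lambda_p=\inf\{\mathcal A(\rho,j):\ (\rho,j)\text{ is a path on }[0,1],\ \rho(\cdot,1)=\rho(\cdot,0)\}.$$

**Theorem C (complete description of the eigenvalue curves).** *Fix Ω, $J$, $m$ and $\{h^\sigma\}$ as in (1). For $F:(0,\infty)\to\mathbb R$ the following are equivalent.*

- *$F$ is a locally uniform limit of curves $\tau\mapsto\lambda_p$, for suitable $(\mu,\sigma,a)$ independent of τ.*
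- *$F$ is a non-decreasing concave function of $\tau^2$.*

Taking $F=\tau^2$ shows that the exponent 2 in Theorem A cannot be lowered.

**Theorem D (strict monotonicity without periodicity).** *Let $K$ be symmetric and independent of $t$. Assume either (AP1), or that $X$ is finite, $K$ is irreducible and $b$ is a bounded measurable stationary ergodic process. In the second case the conclusions hold almost surely. Let $\hat b$ be the time average of $b$, and let $\lambda_\infty=-\sup\operatorname{spec}_{L^2}(\mathcal K+\hat b)$.*

1. *$\lambda(\tau)\to\lambda_\infty$ as $\tau\to\infty$. If $b$ is 1-periodic, then*
$$0\le\lambda_\infty-\lambda(\tau)\le\kappa\big(\cosh(\|b-\hat b\|_\infty/\tau)-1\big).$$
2. *Suppose that $\mathcal K+\hat b$ has a positive continuous eigenfunction for $-\lambda_\infty$, which is automatic for finite $X$. If $b-\hat b$ is independent of $x$ for a.e. $t$, then λ is constant. Otherwise λ is strictly increasing.*

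To my knowledge, the following are new for nonlocal dispersal: the concavity statements, their converse, monotonicity for general non-periodic time dependence, and the answer to the question of [3].

**Origin of the ideas.** The minimum principle is a nonlocal, finite-time analogue of Holland's formula for diffusions [9]. The function $H$ is familiar from large deviations of reversible Markov chains [10], and density–flow functionals for periodic chains appear in [11]. The product of a solution and an adjoint solution is used in [1, 4]. The proofs below use no large deviation theory.

**Standard facts.** The operator $U$ is given by its Dyson series. Adding a constant to $b$ multiplies $U$ by a scalar and can make every term of the series non-negative. Hence $U$ preserves positivity and is monotone in $K$ and $b$. The comparison principle holds for bounded sub- and supersolutions. Changing $b$ by at most ε changes $U(t,s)f$, for $f\ge0$, by a factor between $e^{-\varepsilon(t-s)/\tau}$ and $e^{\varepsilon(t-s)/\tau}$.

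## 3. Proof of Theorem A

Let $U^E$ be the evolution operator of the equation restricted to a set $E$ of finite measure. On non-negative functions, $0\le U^E\le U$. By monotone convergence in the Dyson series, $U^{E_n}\uparrow U$ when $E_n\uparrow X$.

**The basic identity.** Let $(\rho,j)$ be a path carried by $E$. Let $u$ solve the restricted equation and be bounded above and below by positive constants. Put

$$\psi=\sqrt\rho,\qquad z=\log(u/\psi),\qquad r=z(y)-z(x),\qquad k=K\psi(x)\psi(y).$$

Antisymmetry of $j$ gives $\int\rho_tz=-\iint jr$. Symmetry of $K$ gives

$$\int\rho\,\frac{\mathcal Ku}{u}=\iint ke^{r}=\iint k\cosh r .$$

Also $\int\rho\,\psi_t/\psi=\frac12\int\rho_t=0$. Therefore, for a.e. $t$,

$$\tau\frac d{dt}\int\rho z=\iint(k\cosh r-\tau jr)+\int b\rho\ \ge\ -\iint H(k,\tau j)+\int b\rho .\tag{2}$$

Equality holds if $\tau j=k\sinh r$. For positive $f$, Jensen's inequality gives

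$$\int\rho\log(f/\psi)\le\log\|f\|_2 .\tag{3}$$

**Proof that $\ell_T\le\inf\mathcal A$.** Given a path, take $u(t)=U^E(t,0)\psi(0)$, so that $z(\cdot,0)=0$. By (2) and (3),

$$-T\mathcal A(\rho,j)\le\tau\log\|u(T)\|_2\le\tau\log\|U(T,0)\| .$$

**Proof that $\ell_T\ge\inf\mathcal A$.** Let $f_0,f_1$ be unit vectors of $L^2(E)$, bounded above and below by positive constants. Put

$$u(t)=U^E(t,0)f_0,\qquad v(t)=U^E(T,t)^*f_1,\qquad c=\int uv=\langle f_1,U^E(T,0)f_0\rangle .$$

Then $-\tau v_t=A(t)v$ on $E$. It follows that

$$\rho=\frac{uv}c,\qquad j=\frac{K}{2\tau c}\big(v(x)u(y)-u(x)v(y)\big)\tag{4}$$

is a path. For this path, $ke^{r}=Kv(x)u(y)/c$ and $ke^{-r}=Ku(x)v(y)/c$. Hence $\tau j=k\sinh r$, and (2) is an equality.

At $t=0$, (3) gives $\int\rho z\le0$. At $t=T$ we have $z=\log c-\log(f_1/\psi)$, so (3) gives $\int\rho z\ge\log c$. Thus $-T\mathcal A(\rho,j)\ge\tau\log c$. Since $U$ preserves positivity, the supremum of $c$ over $E,f_0,f_1$ is $\|U(T,0)\|$. This proves part 1.

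**Concavity.** We have $H(k,j)=-k+kG(j^2/k^2)$, where

$$G(w)=\sqrt w\operatorname{arsinh}\sqrt w-\sqrt{1+w}+1,\qquad G'(w)=\frac{\operatorname{arsinh}\sqrt w}{2\sqrt w}.$$

The derivative is positive and decreasing. So $G$ is increasing and concave, and $G(0)=0$. With $k_0=K_0\psi(x)\psi(y)$, the action is the time average of

$$\mu\Big(\int h\rho-\iint k_0\Big)-\int a\rho+\iint_{\{k_0>0\}} k_0\;\mu\, G\Big(\frac{\xi}{\mu}\frac{j^2}{k_0^2}\Big).\tag{5}$$

For $w\ge0$, the function $(\mu,\xi)\mapsto\mu G(w\xi/\mu)$ is the perspective of a concave function, hence jointly concave. It is non-decreasing in ξ. It is non-decreasing in μ because $G(s)-sG'(s)\ge G(0)=0$.

The other terms in (5) are linear in $(\mu,a)$. If $h\ge\int K_0\,dy$, the coefficient of μ is non-negative, because $2\psi(x)\psi(y)\le\rho(x)+\rho(y)$.

The class of paths does not depend on $(\mu,\xi,a)$. Infima and lower limits preserve both concavity and monotonicity. This proves part 3, and fixing μ and $a$ gives part 2. ∎

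## 4. Proof of Theorem B

### Part 1

Dividing $L$ by τ, we may assume that τ = 1. Put

$$w_T(x,t)=[U(t,t-T)1](x),\qquad M_T=\sup_{x,t}w_T .$$

We have $e^{-CT}\le w_T\le e^{CT}$ and $M_{T+T'}\le M_TM_{T'}$. So $\gamma=\lim T^{-1}\log M_T$ exists. The main point is that $\inf w_T$ grows at the same rate. Constants below may depend on ε, but not on $T$, $x$ or $t$.

**Step 1: spreading.** For each $R\ge1$ there is $c_R>0$ such that

$$[U(t,s)f](x)\ge c_R\int_{X\cap B(x,R)}f\qquad(f\ge0,\ \ 1\le t-s\le R).\tag{6}$$

Indeed, $U(t,s)\ge e^{-R\|b\|_\infty}\mathcal K^n/n!$ for every $n$. Since $W$ is bounded below near 0, integrating along a chain of small overlapping balls shows that, for large $n$, the kernel of $\mathcal K^n$ has a positive lower bound on $\{|x-y|\le R\}$. In case (AP1), the balls are taken from a fixed finite cover of the connected set $\bar\Omega$, with centres in Ω.

**Step 2: a Harnack inequality with a small exponential loss.** Fix $\varepsilon>0$. Choose $\delta\in(0,1)$ such that $|b(x,t)-b(y,t)|\le\varepsilon$ whenever $|x-y|<\delta$. We claim that

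$$w_T(x,t)\le Ce^{\varepsilon T}w_T(y,t)\qquad(|x-y|<\delta).\tag{7}$$

In case (AP2), translate the equation by $y-x$ and apply comparison.

In case (AP1), let $s=t-T$, $u(t')=U(t',s)1$ and $q(t')=\int u(t')$. Clearly $\mathcal Ku\le Cq$ and $q'\le Cq$. For $t'\ge s+1$, (6) gives $\inf u(t')\ge cq(t'-1)\ge c'q(t')$. The bound $\inf u\ge c'q$ is trivial on $[s,s+1]$. Since $\inf\mathcal K1>0$, we obtain $\mathcal Ku(x,t')\le C\,\mathcal Ku(y,t')$ for all $x,y$. Now (7) follows by comparing, at $x$ and at $y$, the terms of

$$u(x,t)=e^{\int_s^tb(x,\cdot)}+\int_s^te^{\int_{t'}^tb(x,\cdot)}\,\mathcal Ku(x,t')\,dt' .$$

In both cases the measure of $X\cap B(x,\delta)$ is bounded below. Averaging (7) over $y$ gives

$$w_T(x,t)\le Ce^{\varepsilon T}\int_{X\cap B(x,1)}w_T(y,t)\,dy .\tag{8}$$

**Step 3: uniform growth.** The ε-almost periods of $b$ are relatively dense. So there is $R$ with the following property. For any $(x,t)$ and $(x',t')$, there is $(x'',t'')$ such that $|x''-x|\le R-1$, $1\le t-t''\le R$, and translation by $(x''-x',t''-t')$ changes $b$ by at most ε. In case (AP1) we take $x''=x'$.

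Using comparison, then (8), then (6), we get

$$w_T(x',t')\le e^{\varepsilon T}w_T(x'',t'')\le Ce^{2\varepsilon T}[U(t,t''-T)1](x)\le C'e^{2\varepsilon T}w_T(x,t).$$

The last step uses $U(t-T,t''-T)1\le e^{CR}$. Since ε is arbitrary, for every $\varepsilon>0$ we have

$$C_\varepsilon^{-1}e^{(\gamma-\varepsilon)T}\le w_T(x,t)\le C_\varepsilon e^{(\gamma+\varepsilon)T}\qquad\text{for all }x,t\text{ and }T\ge0.\tag{9}$$

**Step 4: $\lambda=-\gamma$.** Write $U=U(T,0)$. In case (AP1), $\inf w_T\le\|U\|_{2\to2}$.

In case (AP2), we have $\mathcal Ke^{\eta|\cdot|}\le Ce^{\eta|\cdot|}$, and hence $Ue^{\eta|\cdot|}\le e^{CT}e^{\eta|\cdot|}$. For any $D>0$, $1\le\mathbf 1_{B(0,DT)}(y)+e^{\eta(|y|-DT)}$. Applying $U$ and integrating over the unit ball gives

$$\inf w_T\le C(DT)^{N/2}\|U\|_{2\to2}+Ce^{(C-\eta D)T}.$$

Take $D$ large. In both cases, (9) yields $\liminf T^{-1}\log\|U\|_{2\to2}\ge\gamma$.

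The adjoint $U^*$ is an evolution operator for the data $W(-z)$, $b(x,-t)$, which satisfy the same hypotheses. Let $\gamma^*$ be the corresponding rate. The same lower limit is then at least $\gamma^*$. On the other hand, the Riesz–Thorin theorem gives $\|U\|_{2\to2}^2\le\|U\|_{\infty\to\infty}\|U^*\|_{\infty\to\infty}$. So the upper limit is at most $(\gamma+\gamma^*)/2$. Hence $\gamma=\gamma^*=-\lambda$.

**Step 5: approximate eigenfunctions.** Subtracting γ from $b$, assume that $\gamma=\lambda=0$. For $S>0$ let $\omega(T)=e^{-\varepsilon|T-S|}$, and put

$$\varphi(\cdot,t)=\int_0^\infty\omega(T)\,w_T(\cdot,t)\,dT=\int_{-\infty}^t\omega(t-s)\,U(t,s)1\,ds .$$

The Dyson series shows that $w_T\in\mathcal Y$, and by (9) the first integral converges in $\mathcal Y$. Differentiating the second expression shows that $\varphi\in D(L)$ and

$$-L\varphi=e^{-\varepsilon S}+\int_0^\infty\omega'(T)\,w_T\,dT .$$

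Thus $|L\varphi|\le e^{-\varepsilon S}+\varepsilon\varphi$. Applying (9) with ε/2 on $[S,S+1]$ gives $\varphi\ge ce^{-\varepsilon S/2}$, with $c$ independent of $S$. For large $S$ we obtain $|L\varphi|\le2\varepsilon\varphi$. If $b$ is 1-periodic, so is φ.

**Step 6: conclusion.** Step 5 gives $\lambda_p\ge\lambda\ge\lambda_p'$ and $\lambda\in\operatorname{spec}(-L)$.

If a test function satisfies $(L+\zeta)\varphi\le0$, then $U(t,0)\varphi(0)\le e^{-\zeta t}\varphi(t)$. By (9), $\zeta\le\lambda$.

If $(L+\zeta)\varphi\ge0$, where $\varphi\ge0$ is bounded and $\inf_t\varphi(x_0,t)>0$, then

$$e^{-\zeta t}\le C\,[U(t,0)1](x_0).\tag{10}$$

By (9), $\zeta\ge\lambda$. Hence $\lambda_p=\lambda_p'=\lambda$.

Finally, for $\operatorname{Re}\zeta<\lambda$, the map $f\mapsto\int_{-\infty}^te^{\zeta(t-s)}U(t,s)f(s)\,ds$ is a bounded inverse of $-L-\zeta$, again by (9). So $\lambda_1=\lambda$. When $b$ is periodic, the same proof applies in the space of periodic functions. ∎

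### Part 2

Let $X=\mathbb R$ and τ = 1. Let $W$ be a smooth compactly supported probability density with $W(0)>0$ and negative mean. For small $\eta>0$ we have $\int W(z)e^{\eta z}dz=1-\theta$ with $\theta\in(0,1)$. Let $b=b(x)\in[0,1]$ be smooth, with $b=1$ for $x\le-1$ and $b=0$ for $x\ge0$. Hypotheses (H1) and (H2) of [3] are satisfied.

We have $A1\le2$, and $A^n1=2^n$ far to the left. So $\|e^{tA}1\|_\infty=e^{2t}$, and $\lambda_p=-2$.

Let $w=1+e^{-\eta x}$. For $x\ge0$ we have $Aw\le w$. For $x\le0$,

$$Aw\le2+(2-\theta)e^{-\eta x}\le(2-\theta/2)\,w .$$

Since $A$ preserves positivity and $1\le w$, we get $e^{tA}1\le e^{(2-\theta/2)t}w$. Inequality (10) uses only comparison, and it gives $\lambda_p'\ge-2+\theta/2>\lambda_p$. ∎

### Part 3

A path with $\rho(\cdot,1)=\rho(\cdot,0)$ extends periodically to $[0,n]$ with the same action. Theorem A therefore gives $\lambda_p=\lambda\le\mathcal A(\rho,j)$.

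For the reverse inequality, note that both sides of the formula are 1-Lipschitz in $b$ for the sup norm. Replacing $b$ by $b-(\hat b-\max\hat b+\varepsilon)_+$, we may assume that $\hat b$ equals its maximum β on a non-empty open set $E\subset\Omega$. The path $\rho=\mathbf 1_E/|E|$, $j=0$ then shows that $\lambda_p<-\beta$.

Let $P=U(1,0)$ act on $C(\bar\Omega)$. By Duhamel's formula, $P$ is a compact perturbation of multiplication by $e^{\hat b/\tau}$. Its essential spectral radius is thus at most $e^{\beta/\tau}$. By Step 4, its spectral radius is $\nu=e^{-\lambda_p/\tau}>e^{\beta/\tau}$.

We use the following form of the Krein–Rutman theorem [12]: a positive operator on $C(\bar\Omega)$ whose spectral radius exceeds its essential spectral radius has a non-negative eigenfunction for the spectral radius. It gives $Pf_0=\nu f_0$, and $f_0>0$ by (6). The same argument for the time-reversed equation gives a continuous $f_1>0$ with $P^*f_1=\nu f_1$.

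Define $(\rho,j)$ by (4), with $T=1$ and $E=X$. Then $\rho(\cdot,1)=\rho(\cdot,0)$ and $z(\cdot,1)=z(\cdot,0)+\log\nu$. Equality in (2) gives $\mathcal A(\rho,j)=-\tau\log\nu=\lambda_p$. ∎

## 5. Proof of Theorem C

Necessity follows from Theorems A and B.

For sufficiency, fix a compact interval $I\subset(0,\infty)$. Using supporting lines in the variable τ², we can approximate $F$ uniformly on $I$ by

$$F_0(\tau)=\min_{1\le i\le l}(\alpha_i+\beta_i\tau^2),\qquad\beta_i>0 .$$

Choose disjoint closed balls $S_1,\dots,S_l\subset\Omega$, and choose σ smaller than their mutual distances. We realise one parabola on each ball, and then decouple the balls.

**Step 1: one ball.** Drop the index $i$. On the complex space $C(S)$ define

$$\mathcal Nf(x)=\int_SJ_\sigma(x-y)\big(f(y)-f(x)\big)dy .$$

Let $C_0$ be the subspace of functions of mean zero. An overbar denotes the mean over $S$.

For real ω, the operator $i\omega-\mathcal N$ is an invertible multiplication operator plus a compact operator. It preserves both $C_0$ and the constants, so it is Fredholm of index zero on $C_0$. It is injective there, because

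$$\operatorname{Re}\langle(i\omega-\mathcal N)f,f\rangle=\tfrac12\iint J_\sigma(x-y)|f(x)-f(y)|^2 .$$

Hence $Z(\omega)=(i\omega-\mathcal N)^{-1}$ exists on $C_0$ and is analytic in ω. The operator $Z(0)$ is real, symmetric and positive definite.

Take a real non-zero $p\in C_0$, and set

$$\phi_1=\operatorname{Re}\big(e^{i\theta}Z(\omega)p\big),\qquad q(\theta)=\overline{p\,\phi_1}\,\cos\theta .$$

Then $(-\omega\partial_\theta+\mathcal N)\phi_1=-p\cos\theta$. The function $q-p\phi_1\cos\theta$ contains only the harmonics 0 and ±2, with coefficients in $C_0$. So there is a real $2\pi$-periodic $\phi_2$, bounded uniformly for $|\omega|\le1$, with

$$(-\omega\partial_\theta+\mathcal N)\phi_2=q-p\phi_1\cos\theta .$$

For small η, the function $\Phi=1+\eta\phi_1+\eta^2\phi_2$ is positive. Uniformly for $|\omega|\le1$, it satisfies

$$(-\omega\partial_\theta+\mathcal N+\eta p\cos\theta)\Phi=\big(\eta^2q(\theta)+O(\eta^3)\big)\Phi .\tag{11}$$

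The average of $q$ over θ is

$$Q(\omega)=\tfrac12\,\overline{p\operatorname{Re}Z(\omega)p}=Q_0-Q_2\omega^2+O(\omega^4),\qquad Q_2=\tfrac12\,\overline{p\,Z(0)^3p}>0 .$$

Scale $p$ so that $4\pi^2Q_2=\beta$. For a large integer $n$, put

$$g=n^{10},\qquad\eta=n^{-4},\qquad\theta=2\pi n^9t,\qquad\omega=2\pi\tau/n .$$

Then $\tau\partial_t=g\omega\partial_\theta$. Define a 1-periodic potential, independent of τ, by

$$b(x,t)=-g\int_SJ_\sigma(x-y)\,dy+g\eta\,p(x)\cos\theta-g\eta^2Q_0-\alpha .$$

Let $L_S=-\tau\partial_t+g\int_SJ_\sigma(x-y)(\cdot)\,dy+b$, and let

$$\varphi=\Phi\,\exp\Big(\frac{g\eta^2}\tau\int_0^t\big(q(2\pi n^9s)-Q(\omega)\big)ds\Big).$$

This function is positive and 1-periodic. We have $g\eta^2Q_2\omega^2=\beta\tau^2$, while $g\eta^3$ and $g\eta^2\omega^4$ are $O(n^{-2})$. So (11) gives

$$L_S\varphi=\big(-\alpha-\beta\tau^2+O(n^{-2})\big)\varphi\qquad\text{uniformly for }\tau\in I.\tag{12}$$

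**Step 2: gluing.** Fix $\varepsilon>0$. Apply Step 1 on every ball with the same $n$, chosen so that the errors in (12) are at most ε. This defines $b$ and φ on $\Sigma=\bigcup S_i$.

Extend $b$ to a continuous periodic function on $\bar\Omega\times\mathbb R$, and let $d(x)=\operatorname{dist}(x,\Sigma)$. For $M\ge0$, let $L_M$ be the operator on Ω with kernel $gJ_\sigma$ and potential $b-Md$. It has the form (1), with $\mu=g\sigma^m$ and $a=b-Md+gh^\sigma$.

Comparison with the subsolutions $\varphi\mathbf 1_{S_i}$, as in (10), gives $\lambda_p(L_M)\le F_0+\varepsilon$ on $I$.

For the lower bound, fix $\tau\in I$. Let π be the nearest-point projection onto Σ, which is continuous near Σ. For small δ, take a continuous $\chi:\bar\Omega\to[0,1]$ with $\chi=1$ on $\{d\le\delta\}$ and $\chi=0$ on $\{d\ge2\delta\}$. Put

$$\Psi(x,t)=\chi(x)\,\varphi(\pi x,t)+\delta\,(1-\chi(x))>0 .$$

As $\delta\to0$, $\Psi(\cdot,t)\to\varphi\mathbf 1_\Sigma$ in $L^1$, uniformly in $t$. The functions $J_\sigma$ and $b$ are uniformly continuous, and distinct balls do not interact. Hence, for $d(x)\le\delta$ and $\pi x\in S_i$,

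$$L_M\Psi(x,t)\le(L_{S_i}\varphi)(\pi x,t)+o(1),$$

uniformly in $x$, $t$ and $M\ge0$. By (12), we can fix δ so that $(L_M+F_0-2\varepsilon)\Psi\le0$ on $\{d\le\delta\}$. For large $M$, the same inequality holds on $\{d\ge\delta\}$. Thus $\lambda_p(L_M)\ge F_0(\tau)-2\varepsilon$ for all large $M$.

Apply this at the points of a fine finite partition of $I$. Since $\lambda_p$ is monotone in τ and $F_0$ is continuous, we get $|\lambda_p(L_M)-F_0|\le3\varepsilon$ on $I$ for large $M$. Letting $\varepsilon\to0$ and $I\uparrow(0,\infty)$ completes the proof. ∎

## 6. Proof of Theorem D

Write $\mathsf M(f)=\limsup_{T\to\infty}T^{-1}\int_0^Tf\,dt$, and put

$$e_R(x,t)=\frac1R\int_t^{t+R}b(x,s)\,ds-\hat b(x).$$

Then $\mathsf M(\|e_R\|_\infty)\to0$ as $R\to\infty$ through the integers, the norm being taken in $x$. Under (AP1), this follows from the uniform convergence of almost periodic means. In the random case it follows from the ergodic theorem.

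**Part 1.** Paths with $j=0$ give $\lambda\le\lambda_\infty$. For the lower bound, let

$$B(x,t)=-\int_0^R\Big(1-\frac sR\Big)\big(b(x,t+s)-\hat b(x)\big)ds .$$

Then $B_t=b-\hat b-e_R$ and $2\|B\|_\infty\le R\|b-\hat b\|_\infty$. If $u=e^{B/\tau}w$ solves $\tau u_t=A(t)u$, symmetry of $K$ gives

$$\frac\tau2\frac d{dt}\|w\|_2^2=\iint K\cosh\Big(\frac{B(y)-B(x)}\tau\Big)w(x)w(y)+\int(\hat b+e_R)w^2 .$$

Since $B$ is bounded, Gronwall's inequality yields

$$\lambda(\tau)\ge\lambda_\infty-\kappa\big(\cosh(R\|b-\hat b\|_\infty/\tau)-1\big)-\mathsf M(\|e_R\|_\infty).$$

Let $\tau\to\infty$ and then $R\to\infty$. In the periodic case take $R=1$, for which $e_1=0$.

**Part 2.** If $b-\hat b$ is independent of $x$, it contributes only a scalar factor of subexponential size to $U$. So $\lambda\equiv\lambda_\infty$.

Conversely, suppose that λ is not strictly increasing. A non-decreasing concave function that is constant on an interval stays constant afterwards. By Theorem A and part 1, $\lambda(\tau)=\lambda_\infty$ for some τ.

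Let ψ be the positive eigenfunction, with $\|\psi\|_2=1$. Put $z=\log\big(U(t,0)\psi/\psi\big)$ and $r=z(y)-z(x)$. The identity in (2), with $\rho=\psi^2$ and $j=0$, together with (3), gives

$$-\lambda(\tau)\ge-\lambda_\infty+\mathsf M\Big(\iint K\psi(x)\psi(y)(\cosh r-1)\Big).$$

So the last term is zero. We have $r^2\le2(\cosh r-1)$ and $|e^r-1|\le|r|+2(\cosh r-1)$. Since $\inf\psi>0$, the Cauchy–Schwarz inequality gives

$$\mathsf M\Big(\iint K\big(|r|+|e^r-1|\big)\Big)=0 .\tag{13}$$

The equation for $z$ is

$$\tau z_t=V+b-\hat b-\lambda_\infty,\qquad V(x,t)=\int K\,\frac{\psi(y)}{\psi(x)}\,(e^r-1)\,dy .$$

Integrate it over $[t,t+R]$, and subtract the result at $x$ from the result at $y$:

$$R\big(e_R(y,t)-e_R(x,t)\big)=\tau\big(r(t+R)-r(t)\big)-\int_t^{t+R}\big(V(y,s)-V(x,s)\big)ds .$$

By (13), the function $\Gamma_R(t)=\iint K|e_R(y,t)-e_R(x,t)|$ satisfies $\mathsf M(\Gamma_R)=0$ for every $R>0$.

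Under (AP1), $\Gamma_R$ is non-negative and almost periodic, so it vanishes identically. In the random case, almost surely $\mathsf M(\Gamma_R)=\mathbb E\,\Gamma_R(0)$ for all rational $R$. These expectations therefore vanish. By stationarity and continuity, almost surely $\Gamma_R\equiv0$ for all rational $R$.

Letting $R\to0$ shows that, for a.e. $t$, $b-\hat b$ takes the same value at $x$ and $y$ whenever $K(x,y)>0$. By connectedness of Ω, or irreducibility of $K$, it is independent of $x$. ∎
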